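# Antagonistic interactions stabilise heterogeneous linear dynamical systems above a sharp logarithmic degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Curé and Neri showed with the cavity method that antagonistic interactions can stabilise a fully connected linear system in which a finite fraction of the variables is unstable. We determine how many interactions this requires. For $n$ variables coupled through an Erdős–Rényi graph of mean degree $c$, we prove that the stable phase survives above $c=b_*\log n$ and disappears below it. The constant $b_*$ is given by an explicit variational formula and always exceeds one, so a connected network is not enough. We also obtain the limit of the real part of the leading eigenvalue between the connectivity and stability thresholds, and we show that the instability can be oscillatory. The results hold for bounded, sign-symmetric couplings and general bounded growth rates, with a nondegeneracy condition for the lower bounds.

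## 1 Introduction

Near a fixed point, a dynamical system with $n$ variables obeys the linear equations

$$\partial_t x_i(t)=\sum_{j=1}^n A_{ij}\,x_j(t). \tag{1}$$

Let $\lambda_1$ be an eigenvalue of $\mathbf A$ with the largest real part. The system is stable if $\operatorname{Re}\lambda_1<0$ and unstable if $\operatorname{Re}\lambda_1>0$. Since the work of May [1], random matrices have served to relate stability to the statistics of the interactions. The diagonal entries $D_i=A_{ii}$ are the growth rates. Interactions are called antagonistic when $A_{ij}$ and $A_{ji}$ are negatively correlated, as they are for predators and their prey [2].

Fully connected antagonistic matrices with heterogeneous growth rates were analysed in Refs. [3, 4]. The main finding of Curé and Neri [4] is that $\operatorname{Re}\lambda_1$ can be negative although a finite fraction of the $D_i$ is positive. Their derivation uses the cavity method. The Brown measure of the limiting operator is known rigorously [5–7]. Ref. [4] leaves open what happens when the interactions are confined to a random graph.

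For graphs of fixed mean degree, antagonistic spectra have been studied through the cavity method, sign stability and numerical diagonalisation [8–11], and Ref. [11] maps out their phases with diagonal disorder. Such graphs have isolated vertices, so they cannot stabilise all the unstable variables. For growing degrees, outliers of elliptic matrices without diagonal disorder are treated in Ref. [12] and their spectral density in Ref. [13]. General norm bounds apply once the degree exceeds a higher power of $\log n$ [14]. Sharp results at degrees of order $\log n$ are available for symmetric matrices [15, 16], where eigenvalues have a variational characterisation. None of these works determines the degree at which antagonistic stabilisation sets in.

The main result of this paper is that stabilisation sets in sharply at a mean degree $b_*\log n$, with

$$\frac1{b_*}=\min_{y\in\mathbb R} I(\mathrm i y)\in(0,1), \tag{2}$$

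where $I$ is the rate function of Eq. (8). Hence the effect found in Ref. [4] needs of order $n\log n$ interactions rather than $n^2$, and Eq. (2) gives the best possible constant. Below the threshold, the instability comes from rare variables with an atypical neighbourhood. It can be oscillatory, whereas the fully connected theory predicts a real leading eigenvalue.

The proofs use two existing tools. The first is the relation between eigenvectors and nonbacktracking paths weighted by cavity Green functions, which we take from Anantharaman [17]. The second is the moment method for nonbacktracking paths [18]. The idea that exceptional vertices generate outliers comes from Refs. [10, 15, 16]. We add a solution of the non-Hermitian cavity equations on graphs containing such vertices, and a Schur complement argument that produces eigenvalues without a variational principle.

Section 2 defines the model and Sec. 3 recalls the fully connected theory. Section 4 locates the outliers and Sec. 5 derives the stability threshold. Section 6 discusses the scope of the results. The technical proofs are in the appendices.

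## 2 Sparse random matrices with diagonal disorder

We study the matrices

$$A_{ij}=\frac{C_{ij}J_{ij}}{\sqrt c}+D_i\,\delta_{ij}. \tag{3}$$

Here $C_{ii}=0$, and the $C_{ij}=C_{ji}$ with $i<j$ are independent Bernoulli variables of mean $c/n$, where $0<c\le n$. The choice $c=n$ gives the fully connected model. We write $i\sim j$ when $C_{ij}=1$.

The pairs $(J_{ij},J_{ji})$ with $i<j$ are i.i.d. and independent of the graph. Their law is invariant under exchanging the two entries and under reversing both signs. With $W_{ij}=J_{ij}J_{ji}$, we assume

$$|J_{ij}|\le K,\qquad \langle J_{ij}^2\rangle=\sigma^2>0,\qquad \langle W_{ij}\rangle=\tau\sigma^2,\qquad -1\le\tau<0. \tag{4}$$

In particular, $\langle|W_{ij}|\rangle\le\sigma^2$.

Let $p_D$ be a probability distribution with compact support $\mathcal D\subset\mathbb R$ and extreme points $d_-<d_+$. The growth rates are deterministic points of $\mathcal D$ whose empirical distribution converges to $p_D$. By conditioning, this includes i.i.d. growth rates. Below, $\langle\cdot\rangle$ averages over independent variables $D\sim p_D$ and $W\sim W_{12}$.

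Our lower bounds on $\operatorname{Re}\lambda_1$ use the following condition.

**(N)** Either $W$ takes both signs with positive probability, or $W<0$ almost surely and $p_D$ has no atom at $d_-$ or $d_+$.

The first case allows any $p_D$, including a bimodal one. The second includes the predator–prey ensemble with uniform growth rates of Ref. [11]. We write w.h.p. for "with probability tending to one as $n\to\infty$".

## 3 Cavity method and boundary of the spectrum in the fully connected case

Define

$$\Phi(w)=w+\tau\sigma^2\Big\langle\frac1{w-D}\Big\rangle,\qquad \kappa(w)=\Big\langle\frac{\sigma^2}{|w-D|^2}\Big\rangle, \tag{5}$$

and

$$u_+=\inf\{u>d_+:\kappa(u)<1\},\qquad \lambda_{\rm fc}=\Phi(u_+),\qquad \mathbb H=\{z:\operatorname{Re}z>\lambda_{\rm fc}\}.$$

The number $\lambda_{\rm fc}$ is the leading eigenvalue predicted in Refs. [3, 4]. The phase stabilised by antagonism is therefore $\lambda_{\rm fc}<0<d_+$.

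This phase is not empty. For $\tau=-1$ and large $\sigma$ we have $\kappa(u_+)=1$ and $u_+=\sigma+O(1)$, so

$$\lambda_{\rm fc}=\Big\langle\frac{\sigma^2D}{(u_+-D)^2}\Big\rangle\longrightarrow\langle D\rangle\qquad(\sigma\to\infty). \tag{6}$$

The next lemma is a version of the subordination theory of Refs. [5–7, 19]. Appendix A gives a direct proof.

**Lemma 1.** *For each $z\in\mathbb H$ there is a unique $w=w(z)\notin\mathcal D$ with $\Phi(w)=z$ and $\kappa(w)<1$. The function $w(z)$ is analytic and satisfies $|w(z)-z|\le\sigma$. It is real exactly when $z$ is real, and then $w(z)>u_+$.*

The cavity Green function of a typical variable with growth rate $y$ is

$$g_z(y)=\frac1{w(z)-y},\qquad\text{and}\qquad \langle Wg_z(D)\rangle=z-w(z). \tag{7}$$

## 4 Eigenvalue outliers

On a graph, variable $i$ has the approximate self-energy

$$S_i(z)=\frac1c\sum_{j\sim i}W_{ij}\,g_z(D_j).$$

Heuristically, it generates an eigenvalue near $z$ when $z-D_i=S_i(z)$. This requires a large deviation of $S_i$, with exponential cost $c\,I(z,D_i)$, where

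$$I(z,d)=\sup_{\theta\in\mathbb C}\Big\{\operatorname{Re}[\theta(z-d)]-\big\langle \mathrm e^{W\operatorname{Re}[\theta g_z(D)]}-1\big\rangle\Big\},\qquad I(z)=\min_{d\in\mathcal D}I(z,d). \tag{8}$$

The function $I$ is lower semicontinuous on $\mathbb H$. It is strictly positive, because the gradient of the bracket at $\theta=0$ vanishes only if $w(z)=d$. It tends to infinity as $|z|\to\infty$, as the choice $\theta=\bar z/|z|$ shows.

Let $h(x)=x\log x-x+1$, so that $xt-(\mathrm e^t-1)\le h(x)$. Then every bounded function $\phi(W,D)\ge0$ satisfies

$$z-d=\langle\phi\,Wg_z(D)\rangle\quad\Longrightarrow\quad I(z,d)\le\langle h(\phi)\rangle. \tag{9}$$

One can think of $\phi$ as the factor by which each type of neighbour is over-represented.

The following two propositions, proved in Appendix F, make the heuristic precise. In both, $c/\log n\to b\in(0,\infty]$.

**Proposition 1.** *If $Q_0\subset\mathbb H$ is compact and $bI>1$ on $Q_0$, then w.h.p. $\mathbf A$ has no eigenvalue in $Q_0$.*

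**Proposition 2.** *If $b<\infty$, $z_0\in\mathbb H$ and $bI(z_0)=1$, then any fixed neighbourhood of $z_0$ contains an eigenvalue of $\mathbf A$ w.h.p.*

We also need a regularity property, proved in Appendix B.

**Lemma 2.** *Assume (N), and let $I(z_0,d)<1$. Then the supremum in Eq. (8) is attained at $z_0$, and $x\mapsto I(z_0+x,d)$ is continuous at $x=0$ as a function of real $x$.*

Define

$$\Lambda(b)=\max\Big\{\lambda_{\rm fc},\ \sup\{\operatorname{Re}z:z\in\mathbb H,\ bI(z)\le1\}\Big\}, \tag{10}$$

so that $\Lambda(\infty)=\lambda_{\rm fc}$.

**Theorem 1.** *Let $c/\log n\to b\in(0,\infty]$.*

*(a) For every $\epsilon>0$, w.h.p. $\operatorname{Re}\lambda_1\le\Lambda(b)+\epsilon$.*

*(b) If (N) holds, $b\ge1$ and $\Lambda(b)>\lambda_{\rm fc}$, then $\operatorname{Re}\lambda_1\to\Lambda(b)$ in probability.*

*Proof.* We first bound the norm. Let $\mathbf X$ be an $m\times m$ symmetric matrix with independent, symmetrically distributed entries bounded by $\sigma_*$, and suppose $\sum_j\mathbb EX_{ij}^2\le\sigma^2$ for all $i$. By Corollary 3.12 of Ref. [20],

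$$\mathbb P(\|\mathbf X\|\ge3\sigma+t)\le m\,\mathrm e^{-t^2/(B\sigma_*^2)}$$

with a universal constant $B$. Apply this, with $\sigma_*=K/\sqrt c$, to the symmetric dilations of the two strictly triangular parts of $\mathbf A$. It follows that $\|\mathbf A\|$ is bounded by a constant w.h.p. Part (a) now follows from Proposition 1.

For (b), the supremum in Eq. (10) is attained at some $z_0\in\mathbb H$. If $bI(z_0)<1$, then $I(z_0)<1$, and Lemma 2 gives a point further to the right with $bI<1$. This is impossible. Hence $bI(z_0)=1$, and Proposition 2 applies. ∎

## 5 Stability of linear dynamical systems

### 5.1 Stabilisation has a sharp logarithmic threshold

**Theorem 2.** *Suppose that $\lambda_{\rm fc}<0<d_+$, and set $1/b_*=\min_{\operatorname{Re}z\ge0}I(z)$. Then*

$$1<\frac1{h\big(d_+/w(0)\big)}\le b_*<\infty. \tag{11}$$

*(a) If $\liminf c/\log n>b_*$, the system (1) is stable w.h.p.*

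*(b) If (N) holds and $\limsup c/\log n<b_*$, it is unstable w.h.p. Condition (N) is not needed when $\limsup c/\log n<1$.*

*(c) If (N) holds, $b_*$ is given by Eq. (2).*

*Proof.* By the properties of $I$, the minimum exists and is positive. Lemma 1 gives $w(0)>d_+>0$. By Eq. (7), the premise of Eq. (9) holds with $z=0$, $d=d_+$ and the constant $\phi=d_+/w(0)\in(0,1)$. This proves Eq. (11).

For (a) and (b), pass to subsequences along which $c/\log n\to b\in[0,\infty]$. If $b>b_*$, then $\Lambda(b)<0$, and Theorem 1(a) gives stability.

If $1\le b<b_*$, some $z$ with $\operatorname{Re}z\ge0$ has $bI(z)<1$. By Lemma 2 we can take $\operatorname{Re}z>0$. Thus $\Lambda(b)>0$, and Theorem 1(b) gives instability.

If $b<1$, consider the vertices with $D_i>d_+/2$, which form a positive fraction of all vertices. The usual second moment argument shows that one of them is isolated w.h.p. Its growth rate is then an eigenvalue.

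For (c), suppose that the minimum is attained at $(z_0,d)$ with $\operatorname{Re}z_0>0$. It is smaller than one, so Lemma 2 provides a maximiser $\theta$. Put $\phi=\mathrm e^{W\operatorname{Re}[\theta g_{z_0}(D)]}$. Stationarity in $\theta$ gives

$$z_0-d=\langle\phi Wg_{z_0}(D)\rangle,\qquad I(z_0,d)=\langle h(\phi)\rangle .$$

Let $\phi_t=1+t(\phi-1)$ with $t\uparrow1$. By Hurwitz's theorem, the analytic function $z-d-\langle\phi_tWg_z(D)\rangle$ has a zero $z_t\to z_0$. Equation (9) and the convexity of $h$ give $I(z_t)\le tI(z_0)<I(z_0)$, a contradiction. ∎

The graph becomes connected at $c=\log n$. Equation (11) therefore shows that there is always a range of connected networks that are too sparse to be stabilised. The lower bound in Eq. (11) corresponds to an unstable variable with only a fraction $d_+/w(0)$ of the typical number of partners.

### 5.2 Hubs can make the instability oscillatory

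A variable with too many partners can also destabilise the system, and this can be the dominant mechanism.

**Corollary.** *Let $J_{ij}=-J_{ji}$ have the law of $\sigma X$, where $X$ is a fixed, bounded, symmetric variable with $\langle X^2\rangle=1$ and $X\ne0$ almost surely. Let $p_D$ have no atom at $d_\pm$, and suppose that*

$$-(1-2/\mathrm e)\,d_+<\langle D\rangle<0 .$$

*Put $\alpha_0=2d_+/(d_++\langle D\rangle)\in(2,\mathrm e)$, and let $c/\log n\to b$ with $1<b<1/h(\alpha_0)$. Then for every sufficiently large fixed $\sigma$ we have $\lambda_{\rm fc}<0$, while w.h.p. $\mathbf A$ has eigenvalues with positive real part and none of them is real.*

*Proof.* Equation (6) gives $\lambda_{\rm fc}<0$. For real $x\ge0$ we have $Wg_x(D)<0$, so $I(x)=\infty$ when $x>d_+$. For $0\le x\le d_+$, Lemma 1 gives $g_x(D)\ge1/(2\sigma)$ once $\sigma$ is large. Taking $\theta=\sigma^{-1/2}$ in Eq. (8) yields

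$$I(x)\ge1-d_+\sigma^{-1/2}-\big\langle \mathrm e^{-\sqrt\sigma X^2/2}\big\rangle .$$

The right-hand side tends to one. Hence $bI>1$ on $[0,\infty)$, and Proposition 1 and the norm bound exclude eigenvalues there.

Next, choose $\alpha>\alpha_0$ with $bh(\alpha)<1$, and consider the equation

$$w-d_+=-(\alpha-1)\sigma^2\big\langle(w-D)^{-1}\big\rangle .$$

With $w=\mathrm i\sigma\sqrt{\alpha-1}+\omega$ and $\omega$ bounded, it reads $2\omega-d_+-\langle D\rangle=O(1/\sigma)$. By Rouché's theorem it has a solution with $\omega\to(d_++\langle D\rangle)/2$. For this solution, $\kappa(w)\to1/(\alpha-1)<1$. Moreover, $z=\Phi(w)=(\alpha w-d_+)/(\alpha-1)$ has a positive real part for large $\sigma$, because $\alpha>\alpha_0$.

Thus $w=w(z)$ and $z-d_+=\alpha\langle Wg_z(D)\rangle$. Equation (9) gives $I(z)\le h(\alpha)<1/b$. Hence $b<b_*$, and Theorem 2(b) applies. ∎

For example, growth rates uniform on $[-1.2,1]$ give $\alpha_0=20/9$, and the corollary covers $1<b\le1.8$.

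## 6 Discussion

We have shown that the stable phase predicted in Ref. [4] persists on random graphs down to a mean degree $b_*\log n$, and no further. The fully connected theory depends on the couplings only through $\sigma$ and $\tau$. In contrast, the formula for $b_*$ involves the whole distribution of $J_{ij}J_{ji}$. At fixed mean degree $c\gg1$, the result suggests that stabilisation is possible up to system sizes of about $\mathrm e^{c/b_*}$.

The results have three limitations.

First, when $\Lambda(b)=\lambda_{\rm fc}$ we prove only the upper bound on $\operatorname{Re}\lambda_1$. Theorem 2 does not need the matching lower bound.

Second, the couplings are bounded and sign-symmetric, which excludes Gaussian couplings and the mean shift $\mu$ of Ref. [4]. With Gaussian couplings, a single strong link has an exponential cost of order $c$, so we expect it to affect the threshold.

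Third, without (N) we prove that the threshold lies between $\log n$ and $b_*\log n$, but not that the constant $b_*$ is optimal.

## A Proof of Lemma 1

The set $\{\kappa\le1\}$ is closed by Fatou's lemma, and it contains $u_+$. On this set,

$$\Phi(w)-\Phi(w')=(w-w')\Big[1-\tau\sigma^2\Big\langle\frac1{(w-D)(w'-D)}\Big\rangle\Big].$$

By the Cauchy–Schwarz inequality, the subtracted term has modulus at most $\sqrt{\kappa(w)\kappa(w')}$. So $\Phi$ is continuous on $\{\kappa\le1\}$, nondecreasing on its real points, and injective on the open set $\mathcal W=\{w\notin\mathcal D:\kappa(w)<1\}$. Also, $|\Phi(w)-w|\le\sigma$.

The set $\Phi(\mathcal W)\cap\mathbb H$ is open and nonempty. To show that it equals $\mathbb H$, it suffices to prove $\operatorname{Re}\Phi\le\lambda_{\rm fc}$ on $\partial\mathcal W$.

Let $w=u+\mathrm iv\in\partial\mathcal W$, so that $u\le u_+$. If $v=0$, monotonicity gives the claim. If $v\ne0$, then $\kappa(w)=1$ and $\Delta=u_+-u>0$. Put $X=u_+-D$ and $Y=|w-D|^{-2}-X^{-2}$. The variable $Y$ has the sign of $X-X_0$, where $X_0=(\Delta^2+v^2)/(2\Delta)$. Hence

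$$\sigma^2\langle XY\rangle\ge X_0\sigma^2\langle Y\rangle=X_0\big(1-\kappa(u_+)\big)\ge0 .$$

It follows that

$$\operatorname{Re}\Phi(w)-\Phi(u_+)=-\Delta+\tau\big(\sigma^2\langle XY\rangle-\Delta\big)\le-(1+\tau)\Delta\le0 .$$

The remaining statements follow from injectivity, from $\Phi(\bar w)=\overline{\Phi(w)}$ and from monotonicity. ∎

## B Proof of Lemma 2

Let $F_z(\theta)$ be the bracket in Eq. (8). It is concave in $\theta$, and $F_z(0)=0$. If $z_0$ is real, $F_{z_0}$ depends only on $\operatorname{Re}\theta$, and we restrict $\theta$ to $\mathbb R$.

Fix $\theta\ne0$ and put $Y=W\operatorname{Re}[\theta g_{z_0}(D)]$. The second factor has the sign of $\operatorname{Re}[\theta(\overline{w(z_0)}-D)]$, which is an affine function of $D$ and is not identically zero.

If $\mathbb P(Y>0)>0$, then $F_{z_0}(t\theta)\to-\infty$ as $t\to\infty$. This always happens in the first case of (N).

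Otherwise we are in the second case, and the affine function is nonnegative on $\mathcal D$. It can then vanish on $\mathcal D$ only at $d_-$ or $d_+$, so $Y<0$ almost surely. Consequently,

$$F_{z_0}(t\theta)=t\operatorname{Re}[\theta(z_0-d)]+1+o(1).$$

Since $I(z_0,d)<1$, the slope is negative, and again $F_{z_0}(t\theta)\to-\infty$.

The closed convex set $\{F_{z_0}\ge-1\}$ thus contains no ray from the origin, so it is bounded. Hence $F_{z_0}<-1$ for $|\theta|=\Theta$, with $\Theta$ large. For small real $x$ we still have $F_{z_0+x}<0$ there. By concavity, the supremum is attained in the fixed compact set $|\theta|\le\Theta$, and it is therefore continuous in $x$. ∎

## C Statistics of the neighbourhoods

From now on $c/\log n\to b\in(0,\infty]$, the set $Q\subset\mathbb H$ is compact, and $n$ is large. The letter $B$ denotes constants independent of $n$.

For a set $F$ of vertices, put

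$$S_i^F(z)=\frac1c\sum_{j\sim i,\,j\notin F}W_{ij}\,g_z(D_j),\qquad T_i^F(z)=\frac1c\sum_{j\sim i,\,j\notin F}|W_{ij}|\,|g_z(D_j)|^2 .$$

We omit $F$ when it is empty. Let $\mathcal E_i^F(\eta)$ be the event that, for some $z\in Q$,

$$|S_i^F(z)-z+w(z)|>\eta\qquad\text{or}\qquad T_i^F(z)>\kappa(w(z))+\eta .$$

**Lemma 3.** *Uniformly in $i$ and in $|F|\le\sqrt n$:*

*(a) $\mathbb P(\deg i>Lc)\le \mathrm e^{-c\,h(L)}$ for $L>1$.*

*(b) For each $\eta>0$ there is $\gamma>0$ with $\mathbb P(\mathcal E_i^F(\eta))\le \mathrm e^{-\gamma c}$.*

*(c) If $I>\gamma>0$ on $Q$, then for all sufficiently small $\delta>0$,*

$$\mathbb P\Big(\min_{z\in Q}|z-D_i-S_i^F(z)|<2\delta\Big)\le \mathrm e^{-\gamma c}.$$

*Proof.* Part (a) is the binomial Chernoff bound. For continuous real $f$, independence gives

$$\log\mathbb E\exp\sum_{j\sim i,\,j\notin F}f(W_{ij},D_j)\le c\,\big(\langle \mathrm e^{f(W,D)}-1\rangle+o(1)\big). \tag{12}$$

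On the event $\deg i\le Lc$, the functions $S_i^F$ and $T_i^F$ are Lipschitz on $Q$ with a constant independent of $n$. Part (b) follows by applying Eq. (12) at the points of a finite net, using Eq. (7) and $\langle|W|\rangle\le\sigma^2$.

For (c), take $L$ with $h(L)>\gamma$. For each $(z,d)\in Q\times\mathcal D$, choose $\theta$ with $F_z(\theta)>\gamma$. Equation (12) gives

$$\mathbb P\big(|z-d-S_i^F(z)|<\delta'\big)=o(\mathrm e^{-\gamma c})$$

for some $\delta'>0$ depending on $(z,d)$. The Lipschitz bound extends this estimate, with $\delta'/2$, to all points of a neighbourhood of $(z,d)$ simultaneously. Finitely many such neighbourhoods cover $Q\times\mathcal D$. ∎

Fix $L>1$ with $b\,h(L)>1$, and let $0<\eta\le1/2$. We call $i$ *atypical* if $\mathcal E_i(\eta)$ occurs, and *typical* otherwise.

**Lemma 4.** *There is a constant $M$ such that the following event $\mathcal G$ holds w.h.p.:*

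1. *all degrees are at most $Lc$;*
2. *every connected set of $v\le(\log n)^2$ vertices contains at most $\eta v+M$ atypical vertices;*
3. *every vertex has at most $2M+1$ atypical neighbours.*

*Proof.* Property 1 follows from Lemma 3(a). If $b=\infty$, Lemma 3(b) shows that w.h.p. there are no atypical vertices. So let $b<\infty$.

If property 2 fails, the graph contains a tree on $v$ vertices of which more than $\eta v+M$ are atypical. At most $2v/\sqrt c\le\eta v/2$ vertices have tree degree above $\sqrt c$. For each of the other atypical vertices, the event $\mathcal E_i^{F_i}(\eta/2)$ occurs, where $F_i$ is its set of neighbours in the tree.

For a fixed tree, these events are independent of the tree edges, and each independent variable $C_{ij}W_{ij}$ enters at most two of them. In this situation, Finner's inequality [21] bounds the probability of an intersection by the product of the square roots of the probabilities.

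The expected number of trees on $v$ vertices is $\binom nv v^{v-2}(c/n)^{v-1}\le n(\mathrm ec)^v$, and each has $2^v$ subsets of vertices. By Lemma 3(b), the failure probability is at most

$$n\,\mathrm e^{-\gamma cM/2}\sum_{v\ge1}\big(2\mathrm e\,c\,\mathrm e^{-\gamma c\eta/4}\big)^v .$$

This tends to zero if $\gamma bM>2$. Property 3 follows by applying property 2 to a vertex together with its atypical neighbours. ∎

## D Solution of the cavity equations on the graph

Put

$$\Gamma=\max_{z\in Q,\,y\in\mathcal D}|g_z(y)|,\qquad \kappa_0=\max_{z\in Q}\kappa(w(z))<1,\qquad \Omega=4LK^2\Gamma^2+1 .$$

Fix $0<\delta\le\min\{1,1/(2\Gamma)\}$, and define the set of *resonant* vertices,

$$R=\Big\{i:\min_{z\in Q}|z-D_i-S_i(z)|<\delta\Big\}.$$

We then choose a small $\xi>0$ and set $\eta=\xi^2$ and $\beta=(1-2\Gamma\xi)^{-1}$. For small $\xi$, no typical vertex is resonant.

We solve the cavity equations with the resonant vertices removed. For $i\sim j$, they read

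$$\Sigma_j^{(i)}=\frac1c\sum_{l\sim j,\,l\ne i}W_{jl}\,\zeta_l^{(j)},\qquad
\zeta_j^{(i)}=\begin{cases}\big(z-D_j-\Sigma_j^{(i)}\big)^{-1},&j\notin R,\\[2pt] 0,&j\in R.\end{cases} \tag{13}$$

Given a solution, put

$$m_a(z)=z-D_a-\frac1c\sum_{l\sim a}W_{al}\,\zeta_l^{(a)} .$$

**Lemma 5.** *Let $\xi$ be small enough. On $\mathcal G$, Eqs. (13) have a solution that is continuous on $Q$, analytic in its interior, and depends only on the graph and the $W_{ij}$. It satisfies*

$$|\zeta_j^{(i)}|\le\frac2\delta\ \text{ for all }j,\qquad |\zeta_j^{(i)}|\le\beta|g_z(D_j)|\ \text{ for typical }j, \tag{14}$$

$$|m_a-(z-D_a-S_a)|\le\Omega\xi\le\delta/2\ \text{ for all }a. \tag{15}$$

*Proof.* Let $\omega_j=1$ for typical $j$ and $\omega_j=\Omega$ otherwise. Use the norm $\max|\Sigma_j^{(i)}|/\omega_j$, and consider the ball $|\Sigma_j^{(i)}-S_j|\le\xi\omega_j$.

In this ball, a typical $l$ has $|\Sigma_l^{(j)}-z+w(z)|\le\xi+\eta$. Therefore

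$$|\zeta_l^{(j)}|\le\beta|g_z(D_l)|,\qquad |\zeta_l^{(j)}-g_z(D_l)|\le\beta(\xi+\eta)|g_z(D_l)|^2 .$$

An atypical $l$ has $|\zeta_l^{(j)}|\le2/\delta$, because $\Omega\xi\le\delta/2$ for small $\xi$.

Regard Eqs. (13) as a map on the ball. In the sum over $l$, the omitted neighbour and the at most $2M+1$ atypical neighbours contribute $O(1/c)$. So the image of $\Sigma_j^{(i)}$ lies within

$$\beta\xi(1+\xi)T_j+O(1/c)$$

of $S_j$. Since $\zeta-\zeta'=\zeta\zeta'(\Sigma-\Sigma')$, the Lipschitz constant of this component is at most $\beta^2T_j+O(1/c)$.

We have $T_j/\omega_j\le\kappa_0+\xi^2$ for typical $j$, and $T_j/\omega_j\le1/4$ otherwise. For small $\xi$, the map therefore sends the ball into itself and is a contraction, uniformly on $Q$. Iterating it from $\Sigma_j^{(i)}=S_j$ gives the solution and its analyticity. The same estimate without an omitted neighbour gives Eq. (15). ∎

## E Expansion in nonbacktracking paths

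A path $\pi=(x_0,\dots,x_r)$ in the graph is nonbacktracking if $x_{k+1}\ne x_{k-1}$ for all $k$. Give it the weight

$$U(\pi)=\prod_{k=1}^rA_{x_{k-1}x_k}\prod_{k=1}^{r-1}\zeta_{x_k}^{(x_{k-1})}.$$

Let $P_r(a;j,l)$ be the total weight of the nonbacktracking paths of length $r$ that start at $a$ and end with the step $j\to l$. Put $P_r(a,l)=\sum_jP_r(a;j,l)$.

### E.1 An exact identity

Suppose that $[(z-\mathbf A)\psi]_j=0$ for all $j\notin R$. Following Ref. [17], define for $i\sim j$

$$f_{ij}=\psi_j-\zeta_j^{(i)}A_{ji}\psi_i .$$

If $j\in R$, then $f_{ij}=\psi_j$. If $j\notin R$, then

$$\sum_{l\sim j,\,l\ne i}A_{jl}f_{jl}=\big(z-D_j-\Sigma_j^{(i)}\big)\psi_j-A_{ji}\psi_i=f_{ij}/\zeta_j^{(i)} .$$

Moreover, $[(z-\mathbf A)\psi]_a=m_a\psi_a-\sum_{j\sim a}A_{aj}f_{aj}$ for every $a$. Iterating the relations for $f$ gives, for every $a$ and $\ell$,

$$[(z-\mathbf A)\psi]_a=m_a\psi_a-\sum_{r=1}^{\ell-1}\sum_{a'\in R}P_r(a,a')\psi_{a'}-\sum_{j,l}P_\ell(a;j,l)f_{jl}. \tag{16}$$

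### E.2 Second moments

**Lemma 6.** *Let $\xi$ be small enough. There is $\kappa_1<1$ such that, for any constant $L'$, uniformly in $z\in Q$ and $1\le r\le L'\log n$,*

$$\mathbb E\,1_{\mathcal G}\Big[\sum_{a,j,l}|P_r(a;j,l)|^2+\sum_{a,a'}|P_r(a,a')|^2\Big]\le n^{1+o(1)}\kappa_1^r. \tag{17}$$

*If Lemma 3(c) holds for $\gamma$ and $\delta$, then with $p=\mathrm e^{-\gamma c}$,*

$$\mathbb E\,1_{\mathcal G}\sum_{a,a'\in R}|P_r(a,a')|^2\le n^{o(1)}\big(np^2+p+n^{-1}\big). \tag{18}$$

*Proof.* **Signs.** Multiplying each pair $(J_{ij},J_{ji})$ by an independent uniform sign preserves the law of $\mathbf A$. It does not change $\mathcal G$, $R$ or $\zeta$.

After averaging over these signs, each sum in Eq. (17) is bounded by $\sum|U(\pi)U(\pi')|$. This sum runs over pairs of nonbacktracking paths of length $r$ with a common start $a$ and a common end $a'$, such that every edge of their union is traversed at least twice in total.

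Let the union have $v$ vertices and $r-t$ edges, and let $\chi=r-t-v+1$ be its number of independent cycles. Both $t$ and $\chi$ lie between $0$ and $r$. Every vertex other than $a,a'$ has degree at least two in the union, and so is visited at least twice.

**Weight of one shape.** A shape is such a pair of paths up to relabelling of the vertices. Put $Z=2/\delta$ and $Z_1=Z/\min_{Q\times\mathcal D}|g_z(y)|$. Neither depends on $\xi$.

Keep two factors $\zeta$ at each vertex other than $a,a'$. At most $2(t+\chi)$ factors remain, and we bound each by $Z$. By Eq. (14) and property 2 of Lemma 4, the product of all the $|\zeta|$ is at most

$$Z^{2(t+\chi)}\,Z_1^{2(\eta v+M)}\prod_{x\ne a,a'}\beta^2|g_z(D_x)|^2$$

on $\mathcal G$. This bound is deterministic, so we can now drop the indicator of $\mathcal G$.

An edge traversed $k\ge2$ times contributes at most $(\sigma^2/n)(K^2/c)^{(k-2)/2}$ in expectation. All the edges together contribute at most $(\sigma^2/n)^{v+\chi-1}(K^2/c)^t$. Summing over the label of a vertex gives $n$, or $n\beta^2(\langle|g_z(D)|^2\rangle+o(1))$ if the vertex is not an endpoint.

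Choose $\xi$ and $\kappa_1$ with $\beta^2Z_1^{2\eta}\kappa_0<\kappa_1<1$. Since $v=r-t-\chi+1$, one shape contributes at most

$$B\,n\,\kappa_1^r\,(B/n)^\chi\,(B/c)^t. \tag{19}$$

**Number of shapes.** Mark $a$, $a'$ and all vertices of degree at least three in the union. We have $\sum_x(\deg x-2)=2\chi-2$, and only $a,a'$ can have degree one. So there are at most $2\chi+2$ marked vertices, each of degree at most $2\chi+2$.

The marked vertices cut the union into $s\le3\chi+1$ segments. The paths do not backtrack, so they traverse whole segments. Every segment is traversed at least twice, and the total number of traversals is at most $2s+2t$.

A shape is determined by $s$, by the endpoints and lengths of the segments, and by the sequence of oriented segments traversed. The number of shapes with given $\chi$ and $t$ is therefore at most

$$(3\chi+1)\,(2\chi+2)^{6\chi+2}\,r^{3\chi+1}\,(6\chi+3)^{6\chi+2+2t}\le(9r)^{15(\chi+1)}(6\chi+3)^{2t}. \tag{20}$$

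**Summation.** Multiplying Eqs. (19) and (20) gives the bound

$$n^{1+o(1)}\kappa_1^r\sum_{\chi=0}^{r}\Big(\frac{B(9r)^{15}}n\Big)^\chi\ \sum_{t=0}^r\Big(\frac{B(6\chi+3)^2}c\Big)^t .$$

For $\chi\le c^{1/3}$, the inner sum is at most $2$. For $\chi>c^{1/3}$, it is at most $(r+1)(9r)^{2r}=n^{O(\log\log n)}$, while the factor in front of it is at most $n^{-\chi/2}$. Since $c^{1/3}\gg\log\log n$, these terms contribute less than $n^{-1}\kappa_1^r$ in total. This proves Eq. (17). It also shows that the shapes with $\chi\ge1$ contribute $n^{o(1)}$.

**Resonant endpoints.** For Eq. (18), it remains to treat $\chi\le c^{1/3}$. Let $F_a$ consist of $a'$ and the neighbours of $a$ in the union. Then $|F_a|\le2c^{1/3}+3$, so $a\in R$ implies

$$\min_{z\in Q}|z-D_a-S_a^{F_a}(z)|<2\delta .$$

The same holds for $a'$. These two events are independent of the edges of the union, and of each other when $a\ne a'$. By Lemma 3(c), we gain a factor $p^2$ when $a\ne a'$ and a factor $p$ when $a=a'$. In the latter case $\chi\ge1$, because a tree contains no closed nonbacktracking path. This proves Eq. (18). ∎

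### E.3 Reduction to the resonant vertices

Let $Q'$ be a compact subset of the interior of $Q$. For analytic $P$, the mean value property gives $\sup_{Q'}|P|^2\le B\int_Q|P|^2$. Hence Eqs. (17) and (18) remain valid with a supremum over $Q'$ inside the expectation.

Choose $\ell=O(\log n)$ with $\kappa_1^\ell\le n^{-12}$. By Markov's inequality, w.h.p. for all $z\in Q'$,

$$\sum_{a,j,l}|P_\ell(a;j,l)|^2\le n^{-10},\qquad \sum_{r<\ell}\sum_{a,a'}|P_r(a,a')|^2\le n^2 .$$

Since $|f_{jl}|\le2\|\psi\|_\infty$, the last term of Eq. (16) is at most $2n^{-4}\|\psi\|_\infty$. The middle term is at most $n^2\|\psi_R\|_\infty$, where $\psi_R$ is the restriction of $\psi$ to $R$.

For $a\notin R$, the left-hand side of Eq. (16) vanishes, and $|m_a|\ge\delta/2$ by Eq. (15). Therefore

$$\|\psi\|_\infty\le Bn^2\|\psi_R\|_\infty. \tag{21}$$

Let $\mathbf A^{(R)}$ be $\mathbf A$ with the rows and columns in $R$ deleted. Taking $\psi_R=0$ in Eq. (21) shows that $z-\mathbf A^{(R)}$ is invertible for all $z\in Q'$.

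The Schur complement $\mathbf M(z)$ of this block maps $\psi_R$ to $[(z-\mathbf A)\psi]_R$. It is analytic in $z$, and

$$\det(z-\mathbf A)=\det\big(z-\mathbf A^{(R)}\big)\det\mathbf M(z). \tag{22}$$

Using Eq. (16) for $a\in R$, together with Eq. (21) and the Cauchy–Schwarz inequality, we obtain

$$\big\|\mathbf M-\operatorname{diag}(m_a)_{a\in R}\big\|_{\infty\to\infty}\le\Big(\ell\,|R|\sum_{r<\ell}\sum_{a,a'\in R}|P_r(a,a')|^2\Big)^{1/2}+Bn^{-2}. \tag{23}$$

## F Proofs of Propositions 1 and 2

### F.1 Absence of eigenvalues

By lower semicontinuity, $Q_0$ has a compact neighbourhood $Q\subset\mathbb H$ on which $I>\gamma$, for some $\gamma$ with $b\gamma>1$. Choose $\delta$ as in Lemma 3(c). Then $\mathbb E|R|\le n\,\mathrm e^{-\gamma c}\to0$, so $R$ is empty w.h.p. Appendix E.3, with $Q'=Q_0$, shows that $z-\mathbf A$ is invertible on $Q_0$. This proves Proposition 1. ∎

### F.2 Presence of an eigenvalue

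**Step 1: a compact family of functions.** Let $\mathcal M$ consist of the functions

$$z\mapsto z-d-\int g_z(y)\,\nu(\mathrm dy),$$

where $d\in\mathcal D$ and $\nu$ is a signed measure on $\mathcal D$ of total variation at most $LK^2$. On $\mathcal G$, every function $z-D_a-S_a(z)$ belongs to $\mathcal M$.

This family is compact for locally uniform convergence on $\mathbb H$. No member vanishes identically, since each behaves as $z$ at infinity. Fix a closed disc in $\mathbb H$ centred at $z_0$. By Hurwitz's theorem, there is $N\ge1$ such that each member has at most $N$ zeros in this disc.

Put $\epsilon=1/(4N+8)$. Let $Q$ and $Q'$ be the closed discs about $z_0$ of radii $4\varrho$ and $3\varrho$. Take $\varrho$ so small that $Q$ lies in the fixed disc and $bI>1-\epsilon$ on $Q$. Note that $\varrho$ can be arbitrarily small, and that $N$ does not depend on it.

There is $\xi_0>0$ such that any analytic function $m$ within distance $\xi_0$ of $\mathcal M$, uniformly on $Q'$, has the following two properties.

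- (i) There is a set $\mathcal Z$ of at most $N$ points such that $|m(z)|\ge\xi_0\min\{1,\operatorname{dist}(z,\mathcal Z)\}^N$ for $|z-z_0|\le2\varrho$.
- (ii) If $|m(z_0)|\le\xi_0$, then $m$ has a zero in $|z-z_0|<\varrho$.

Indeed, a sequence of counterexamples with $\xi_0\to0$ would have a subsequence converging to a member of $\mathcal M$. Hurwitz's theorem then rules out a failure of (ii). For (i), take a circle of radius between $2\varrho$ and $3\varrho$ on which the limit has no zero. Far along the subsequence, $m$ has at most $N$ zeros inside this circle. Divide them out and apply the minimum modulus principle to obtain a uniform lower bound.

Choose $\delta$ from Lemma 3(c) with $\gamma=(1-\epsilon)/b$, and take $\xi\le\xi_0/(2\Omega)$. By Eq. (15), properties (i) and (ii) apply to every $m_a$.

**Step 2: some $m_a$ vanishes near $z_0$.** Choose $d\in\mathcal D$ with $I(z_0,d)=1/b$. Let $\Psi^*(s)$ be the supremum in Eq. (8) at $z=z_0$, with $z_0-d$ replaced by $s$. This function is convex, equals $1/b$ at $s=z_0-d$, and vanishes at $s=z_0-w(z_0)$.

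Let $O$ be the open disc about $z_0-d$ of radius $\delta_1=\min\{\delta,\xi_0/2\}/2$. By convexity, $b\inf_O\Psi^*<1-3\epsilon'$ for some $\epsilon'>0$.

Choose a set $V$ of $\lfloor n^{1-\epsilon'}\rfloor$ vertices with $|D_a-d|<\delta_1$. The variables $S_a^V(z_0)$ with $a\in V$ are i.i.d. Since $c/n\to0$,

$$\frac1c\log\mathbb E\,\mathrm e^{c\operatorname{Re}[\theta S_a^V(z_0)]}\longrightarrow\big\langle \mathrm e^{W\operatorname{Re}[\theta g_{z_0}(D)]}-1\big\rangle .$$

The limit is finite and differentiable for all $\theta$. The Gärtner–Ellis theorem [22, Theorem 2.3.6] therefore gives

$$\mathbb P\big(S_a^V(z_0)\in O\big)\ge \mathrm e^{-c(\inf_O\Psi^*+o(1))}\ge n^{-1+2\epsilon'} .$$

So w.h.p. this event occurs for some $a\in V$. The edges inside $V$ are independent of these events, and $c|V|/n\to0$. Hence w.h.p. the first such $a$ has no neighbour in $V$.

For this vertex, $|z_0-D_a-S_a(z_0)|<2\delta_1$. Thus $a\in R$ and $|m_a(z_0)|\le\xi_0$. By (ii), $m_a$ has a zero in $|z-z_0|<\varrho$.

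**Step 3: the zero survives the coupling between resonant vertices.** Here $p=n^{-1+\epsilon+o(1)}$, so $|R|\le n^{2\epsilon}$ w.h.p. By Eq. (18), w.h.p. the sum in Eq. (23) is at most $n^{-1+3\epsilon}$ throughout $Q'$. Therefore

$$\big\|\mathbf M-\operatorname{diag}(m_a)\big\|_{\infty\to\infty}\le n^{-1/2+3\epsilon}\qquad\text{on }Q'. \tag{24}$$

The sets $\mathcal Z$ of the functions $m_a$ with $a\in R$ contain at most $Nn^{2\epsilon}$ points in total. Some circle about $z_0$, of radius between $\varrho$ and $2\varrho$, is thus at distance at least $\varrho/(2Nn^{2\epsilon}+2)$ from all of them. On this circle, (i) gives

$$\min_{a\in R}|m_a|\ge B^{-1}n^{-2N\epsilon}.$$

Since $(2N+3)\epsilon<1/2$, this exceeds the bound in Eq. (24). Hence $(1-t)\operatorname{diag}(m_a)+t\mathbf M$ is invertible on the circle for every $t\in[0,1]$.

By the argument principle, $\det\mathbf M$ has as many zeros inside the circle as $\prod_{a\in R}m_a$. By Step 2, there is at least one. By Eq. (22), it is an eigenvalue of $\mathbf A$ within distance $2\varrho$ of $z_0$. This proves Proposition 2. ∎
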